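# Non-linear anisotropic Hubble flows: sheets and filaments in a homogeneous universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fliche, Souriau and Triay found linear, anisotropic solutions of the Euler–Poisson system for dust that keep the density homogeneous. Among them are planar motions with the Friedmann–Lemaître (FL) chronology. We remove the linearity assumption and allow a $C^1$ peculiar velocity of any amplitude, sublinear at infinity. For the FL chronology we find all periodic or statistically homogeneous peculiar velocities that leave the density homogeneous. Either the matter slides on parallel planes, or the mean expansion is isotropic and the matter streams along disjoint straight filaments. For any chronology, a non-constant peculiar velocity that decorrelates at large distance (mixing) must be of the second kind. Statistical homogeneity cannot be replaced by boundedness, as an explicit analytic flow shows. As a by-product, the only non-planar constant-pressure Euler flows on the three-torus are Mikado flows.

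## 1. Introduction

Peculiar velocities are usually interpreted as the response of matter to density contrasts, so that an observed streaming motion calls for an attractor. Fliche, Souriau and Triay [1] showed that Newtonian dynamics does not force this interpretation. Within the class of linear cosmological flows [2], they imposed a radial acceleration and deduced that the density is homogeneous. They then exhibited eternal, rotational, planar motions with the FL chronology. A linear flow, however, has the same distortion throughout space, whereas cosmic velocities vary from place to place and are homogeneous only in a statistical sense.

This raises the converse question: which velocity fields, linear or not, leave the density exactly homogeneous? The corresponding equations have been integrated locally in gas dynamics [3, 4]. Their global solutions are known in two dimensions [5] and, for the FL chronology, among polynomial fields in three dimensions [6]. None of these results classifies three-dimensional fields that fluctuate throughout space. We obtain such a classification by asking when particles from two distant regions must collide. The results are Theorems 1–3 of section 4.

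## 2. Dynamics of the cosmic expansion

We consider the Euler–Poisson system

$$
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad \partial_tv+(v\cdot\nabla)v=g,\qquad \operatorname{div}g=-4\pi G\rho+\Lambda,\qquad \operatorname{rot}g=0. \tag{1}
$$

Solutions are of class $C^1$ on $\mathbb R^3\times I$ with $\rho>0$, where $I$ is an open interval containing the present date $t_\circ$.

The flows of [1], called *backgrounds* here, are the solutions with trajectories $r=A(t)q$, where $A(t_\circ)=\mathbb 1$ and $\det A>0$, and with a radial field $g=f(t)r$. Put $L=\dot AA^{-1}$ and

$$L(t_\circ)=H_\circ(\mathbb 1+B),\qquad H_\circ>0,\qquad \operatorname{tr}B=0 .$$

Thus $B$ is the present distortion matrix, and $B=0$ is the Hubble law. Let $X,Y$ solve $\ddot y=fy$ with $(X,\dot X)=(1,H_\circ)$ and $(Y,\dot Y)=(0,H_\circ)$ at $t_\circ$. Then $A=X\mathbb 1+YB$.

We call a solution of (1) a *homogeneous flow* if $\rho=\rho(t)$ and, for some background,

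$$
w:=v-Lr=o(|r|)\qquad (|r|\to\infty) \tag{2}
$$

uniformly on compact subintervals of $I$. Nothing is assumed about $g$. We first show that it equals the background field, up to a uniform term.

By the continuity equation, $\operatorname{div}w$ depends only on $t$. The divergence theorem on large balls and (2) then give $\operatorname{div}w=0$. The field $\gamma=g-fr$ is curl-free and its divergence depends only on $t$, so it is harmonic in $r$. Subtracting the two momentum equations gives

$$\gamma=\partial_tw-(\operatorname{tr}L)\,w+\operatorname{div}(v\otimes v-Lr\otimes Lr).$$

Hence the harmonic field $\Gamma=\int_{t_1}^{t_2}\gamma\,dt$ has the form $w_1+\operatorname{div}w_2$, with $w_1=o(|r|)$ and $w_2=o(|r|^2)$. Let $\chi_R(r)=R^{-3}\chi((r-r_0)/R)$, where $\chi$ is smooth, radial, compactly supported and of integral one. By the mean value property,

$$\partial_j\Gamma(r_0)=-\int w_1\,\partial_j\chi_R+\int w_2\,\nabla\partial_j\chi_R\longrightarrow0\qquad(R\to\infty).$$

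Since $t_1,t_2$ are arbitrary, $\gamma=\gamma(t)$. Poisson's equation now shows that $\rho$ is the background density.

The trajectories exist on $I$ by (2), and they obey $\ddot r=fr+\gamma(t)$. With $u=w(\cdot,t_\circ)/H_\circ$, they are

$$
r=X(t)\,q+Y(t)\,U(q)+b(t),\qquad U(q)=Bq+u(q). \tag{3}
$$

Here $b(t)$ is a rigid displacement, with $b=\dot b=0$ at $t_\circ$. Mass conservation reads $\det(X\mathbb 1+Y\,DU)=\det(X\mathbb 1+YB)$. The ratio $Y/X$ covers an interval around $0$, so

$$
\det\big(s\mathbb 1-B-Du(q)\big)=\det(s\mathbb 1-B)\qquad\text{for all } s,q. \tag{4}
$$

We say that a field $u$ is *admissible* if it is $C^1$, satisfies $u=o(|q|)$, and obeys (4).

Conversely, let $u$ be admissible. At each date the map (3), with $b=0$, has Jacobian $\det A>0$ and is asymptotic to $Aq$. It is a proper local diffeomorphism of $\mathbb R^3$, hence a diffeomorphism by Hadamard's theorem. It therefore defines a solution of (1) with the background density and $g=fr$. This solution satisfies (2), because $w=(\dot Y\mathbb 1-YL)u(q)$. We have proved:

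**Proposition.** *Up to a rigid displacement, the homogeneous flows over a given background are exactly the motions (3) with $u$ admissible.*

The same use of Hadamard's theorem gives the property on which section 3 rests. For admissible $u$,

$$
q\mapsto \sigma q+U(q)\ \text{ is injective whenever $-\sigma$ is not an eigenvalue of }B. \tag{5}
$$

### 2.1. Reference map

Suppose $B^3=0$, which is the FL class of [1]. Then $\det A=X^3$, so $X$ is the expansion factor $a$. It obeys the Friedmann equation $3\ddot a/a=-4\pi G\rho_\circ a^{-3}+\Lambda$. The Wronskian of $X$ and $Y$ equals $H_\circ$, so $Y=a\tau$ with $d\tau=H_\circ\,dt/a^2$. For $b=0$, equations (3) and (4) become

$$
r/a=q+\tau\,U(q),\qquad (DU)^3=0. \tag{6}
$$

In the variables $(\tau,r/a)$ this is an incompressible Euler flow at constant pressure. By (5), it is collisionless for all real $\tau$.

### 2.2. Discussion

The solutions of [1] correspond to $u=0$. Equation (4) also governs the barochronous motions of a gas, whose local general solution is studied by Chupakhin [3] and Ovsyannikov [4]. Wang and Yan [6] classify the polynomial fields with $(DU)^3=0$. Tione [7] proves a rigidity theorem for steady weak solutions in the plane. We shall use two global theorems in dimension two.

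- **Campbell [5].** A $C^1$ vector field on $\mathbb R^2$ with nilpotent Jacobian has the form $c+\psi(m\cdot q)\,m^\perp$. Here $c$ is a constant vector, $m$ is a constant unit vector, and $m^\perp$ is $m$ rotated by a right angle.
- **Jörgens [8].** A $C^2$ function on $\mathbb R^2$ whose Hessian determinant is a positive constant is a quadratic polynomial.

## 3. Analysis of statistically homogeneous solutions

A random field is a probability law $\mu$ on $C^1(\mathbb R^3,\mathbb R^3)$, equipped with the topology of locally uniform $C^1$ convergence. Write $T_yu=u(\cdot+y)$. We use three standard notions.

- The field is *statistically homogeneous* if $\mu$ is invariant under every $T_y$.
- It is *ergodic along a subspace $V$* if every event invariant under all $T_y$, $y\in V$, has probability $0$ or $1$.
- It is *mixing* if $\mu\{u\in O_1,\ T_yu\in O_2\}\to\mu(O_1)\mu(O_2)$ as $|y|\to\infty$, for all events $O_1,O_2$. Mixing implies ergodicity along every non-zero subspace.

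Throughout this section, $u$ is statistically homogeneous and almost surely admissible.

### 3.1. Collisions between distant regions

Let $\lambda$ be a real eigenvalue of $B$, and put $C=B-\lambda\mathbb 1$ and $W(q)=Cq+u(q)$. Let $V$ be the generalized eigenspace of $\lambda$, $P$ the spectral projector onto $V$, and $k$ the least integer with $C^kP=0$. As $\sigma\to0^+$,

$$
R_\sigma:=(\sigma\mathbb 1+C)^{-1}=\sum_{j=0}^{k-1}\frac{(-C)^jP}{\sigma^{j+1}}+O(1),\qquad \sigma^kR_\sigma\to K:=(-C)^{k-1}P. \tag{7}
$$

**Lemma.** *If the field is ergodic along $V$, then almost surely*

$$
\det\Big(K\big(u(q_1)-u(q_2)\big),\ DW(q_1)e_1,\ DW(q_2)e_2\Big)=0 \tag{8}
$$

*for all points $q_1,q_2$ and all vectors $e_1,e_2$.*

The idea is that if (8) failed, copies of the two regions would occur far apart, in a relative position that makes their particles meet.

*Proof.* The support of $\mu$ has full measure and is invariant under translations. It is therefore enough to take $\varphi_1,\varphi_2$ in the support and unit vectors $e_1,e_2$, and to show that

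$$K\Delta,\qquad (C+D\varphi_1(0))e_1,\qquad (C+D\varphi_2(0))e_2$$

are linearly dependent, where $\Delta=\varphi_1(0)-\varphi_2(0)$. Suppose that they are independent.

*Step 1: a stable zero.* For $s=(s_0,s_1,s_2)\in\mathbb R^3$, define

$$F(s)=\Delta+s_0K\Delta+C(s_2e_2-s_1e_1)+\varphi_2(s_2e_2)-\varphi_1(s_1e_1).$$

Then $F(0)=0$ and $DF(0)$ is invertible. By Brouwer's degree, there are a closed ball $\mathcal B$ centred at $0$, of radius at most $1/2$, and a number $\varepsilon>0$ with the following property: every continuous map that differs from $F$ by less than $\varepsilon$ on $\mathcal B$ has a zero in $\mathcal B$.

Choose $\delta>0$ with $(3+\|K\|)\delta<\varepsilon$ and $\|K\|\delta<|K\Delta|$. Let $O_i$ be the set of fields with $|u-\varphi_i|<\delta$ on the closed unit ball. It is an open neighbourhood of $\varphi_i$, so $\mu(O_i)>0$.

*Step 2: recurrence of the two regions.* By the spectral theorem for the translation group,

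$$N(y):=\mu\{u\in O_1,\ T_yu\in O_2\}=\int e^{i\kappa\cdot y}\,\nu(d\kappa)$$

for a finite complex measure $\nu$. The restriction of $\nu$ to $V^\perp$ comes from the $V$-invariant parts of the two indicator functions. By ergodicity these parts are constants. The restriction is therefore the mass $\mu(O_1)\mu(O_2)$ placed at $\kappa=0$.

Let $h$ be uniformly distributed in the ball $|h-\Delta|<\delta$, and let $\Phi$ be its characteristic function. Averaging over $h$ gives

$$\big\langle N(R_\sigma h)\big\rangle=\int\Phi(R_\sigma^{\,t}\kappa)\,\nu(d\kappa).$$

If $\kappa\notin V^\perp$, choose $e\in V$ with $\kappa\cdot e\ne0$. Then $\kappa\cdot R_\sigma e$ is a non-zero polynomial in $1/\sigma$ without constant term. Hence $|R_\sigma^{\,t}\kappa|\to\infty$ and $\Phi(R_\sigma^{\,t}\kappa)\to0$. By dominated convergence, the average tends to $\mu(O_1)\mu(O_2)>0$.

Consequently, for every small $\sigma>0$ there are a vector $h$ and an admissible field $u$ such that

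$$|h-\Delta|<\delta,\qquad u\in O_1,\qquad T_yu\in O_2,\qquad\text{where } y=R_\sigma h .$$

*Step 3: the collision.* For $s\in\mathcal B$, put $\sigma'=\sigma+s_0\sigma^k$, $p_1=s_1e_1$ and $p_2=y+s_2e_2$. For $\sigma\le1$ we have $0<\sigma'<2\sigma$. Using $(\sigma\mathbb 1+C)y=h$, we find

$$
\begin{aligned}
\tilde F(s)&:=\sigma'(p_2-p_1)+W(p_2)-W(p_1)\\
&\;=h+s_0\sigma^ky+(\sigma'\mathbb 1+C)(s_2e_2-s_1e_1)+u(y+s_2e_2)-u(s_1e_1).
\end{aligned}
$$

Therefore

$$|\tilde F-F|\le3\delta+|\sigma^ky-K\Delta|+2\sigma .$$

By (7), $|\sigma^ky-K\Delta|\le\|K\|\delta+o(1)$, uniformly in $h$. For small $\sigma$ this has two consequences. First, $|\tilde F-F|<\varepsilon$, so $\tilde F$ has a zero. Second, $|y|>1$, so $p_1\ne p_2$.

At that zero, the map $q\mapsto(\sigma'-\lambda)q+U(q)$ takes the same value at $p_1$ and $p_2$. But $\lambda-\sigma'$ is not an eigenvalue of $B$ when $\sigma$ is small. This contradicts (5). ∎

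When $B^3=0$ we have $V=\mathbb R^3$. Applying the Lemma to the ergodic components of $\mu$ shows that, in this case, (8) holds without any ergodicity assumption.

### 3.2. Planar kinematics

We call $u$ *planar* if $n\cdot u$ is constant for some real left eigenvector $n$ of $B$. By (3), the planes $n\cdot q=\text{const}$ then remain parallel planes.

We show that an admissible field satisfying (8) is planar, with $n^tC=0$, in each of the following cases:

- (a) $\lambda$ is a simple eigenvalue, so that $K=P$;
- (b) $B^3=0$ and $B\neq0$, so that $K=-B$ if $B^2=0$, and $K=B^2$ otherwise.

In both cases $K$ has rank one, and we write $Ke=(n\cdot e)\theta$. Since $KC=0$, we have $n^tC=0$ and $n\cdot W=n\cdot u$. Let $\pi$ be the orthogonal projection onto $\theta^\perp$, and let $\Omega$ be the open set where $\pi\,DW\ne0$.

Suppose first that $n\cdot u$ is constant on $\Omega$. In case (a), $DW$ has rank two everywhere by (4), so $\Omega=\mathbb R^3$. In case (b), $K^2=0$ gives $n\cdot\theta=0$. The gradient of $n\cdot u$ is then $n^t\pi\,DW$, which vanishes outside $\Omega$, and it also vanishes inside $\Omega$ by assumption. In either case $n\cdot u$ is constant on $\mathbb R^3$.

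Suppose next that $n\cdot u$ takes different values at two points of $\Omega$. For any such pair of points, (8) says that the two ranges of $\pi\,DW$ are one and the same line in $\theta^\perp$. Every other point of $\Omega$ forms such a pair with at least one of the two. Hence this line is the same throughout $\Omega$.

Choose $n'\ne0$ orthogonal to this line and to $\theta$. Then $n'\cdot W$ is constant. Since $u=o(|q|)$, it follows that $n'^{\,t}C=0$ and that $n'\cdot u$ is constant. This proves the claim.

When $B^3=0$, planar fields can be written explicitly. Take $|n|=1$ and $z=n\cdot q$. The component $n\cdot U$ is constant, so $U$ induces on each plane $z=\text{const}$ a two-dimensional field with nilpotent Jacobian. Campbell's theorem gives

$$
U(q)=c(z)+\psi\big(z,\,m(z)\cdot q\big)\;n\times m(z), \tag{9}
$$

where $m(z)$ is a unit vector orthogonal to $n$, and $n\cdot c(z)$ is constant. Each sheet thus carries a shear flow, whose direction and profile may change from sheet to sheet.

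Conversely, if a $C^1$ field has the form (9), then $DU$ maps $\mathbb R^3$ into $n^\perp$, and its square vanishes on $n^\perp$. Hence $(DU)^3=0$.

### 3.3. Filamentary kinematics

We call $u$ *filamentary* if, for some constant vector $c$, the set $\{u\ne c\}$ is a disjoint union of open cylinders $V_j$ on which

$$
u=c+\psi_j\,d_j,\qquad d_j\cdot\nabla\psi_j=0. \tag{10}
$$

Here $V_j$ is a union of complete lines parallel to the constant vector $d_j$, and its cross-section is arbitrary.

Let $B=0$, so that $K=\mathbb 1$ and $W=u$. In velocity space, consider all the lines

$$u(q)+\mathbb R\,Du(q)e,\qquad Du(q)e\ne0 .$$

Equation (8) says that any two of them are coplanar. In projective space, any two of them therefore meet.

It is classical that such a family lies in one plane or passes through one point. Indeed, let two distinct lines of the family meet at $c$ and span the plane $\Pi$. Every other line passes through $c$ or lies in $\Pi$. A line of $\Pi$ that avoids $c$ cannot meet a line through $c$ that leaves $\Pi$, so one of the two properties holds for the whole family.

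If the lines lie in one plane, or are all parallel, some $n\neq0$ satisfies $n^tDu\equiv0$. Then $u$ is planar. This includes the case of an empty family.

Otherwise the lines pass through a finite point $c$. Wherever $u\neq c$, the range of $Du$ is then contained in $\mathbb R(u-c)$. The unit vector $(u-c)/|u-c|$ has zero derivative, so it equals a constant $d_j$ on each connected component $V_j$ of $\{u\ne c\}$.

On $V_j$ we have $u=c+\psi_jd_j$, and $\operatorname{tr}Du=0$ gives $d_j\cdot\nabla\psi_j=0$. Along a line parallel to $d_j$, the function $|u-c|$ thus keeps a constant positive value as long as the line stays in $V_j$. Since $u=c$ on $\partial V_j$, the line never leaves $V_j$. Hence $u$ is filamentary.

Conversely, a $C^1$ filamentary field satisfies $(Du)^2=0$ on each $V_j$ and in the interior of $\{u=c\}$. By continuity it does so everywhere.

## 4. Application to large scale structures

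### 4.1. Friedmann–Lemaître chronology ($B^3=0$)

Sections 3.1–3.3 prove the following classification.

**Theorem 1.** *Let $B^3=0$, and let $u$ be a statistically homogeneous, almost surely admissible field. Then almost surely at least one of the following holds:*

1. *$u$ is planar, and $U=Bq+u$ has the form (9);*
2. *$B=0$, and $u$ is filamentary, of the form (10).*

*Conversely, every $C^1$ field $u=o(|q|)$ of either kind is admissible.*

The theorem applies to every periodic admissible field. A uniformly random translate of such a field is statistically homogeneous, and both conclusions are invariant under translation.

Both kinds occur. If $B$ is strictly upper triangular, then $u=(\psi(q_2,q_3),\phi(q_3),0)$ is admissible for arbitrary periodic $C^1$ functions $\psi$ and $\phi$.

For $B=0$, take the three lines $(s,0,\tfrac12)$, $(\tfrac12,s,0)$, $(0,\tfrac12,s)$ and their integer translates. Around each, put a smooth axial flow supported in a tube of radius $1/5$. The resulting field is filamentary and not planar. Fields of this type are the *Mikado flows* of Daneri and Székelyhidi [9].

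The initial velocity $u$ of a $C^1$ incompressible Euler flow at constant pressure satisfies $\det(\mathbb 1+\tau Du)=1$ for small $\tau$, so $Du$ is nilpotent. Theorem 1 therefore gives a converse to their construction.

**Corollary.** *On a flat three-torus, every $C^1$ incompressible Euler flow with constant pressure is either planar or a Mikado flow in the sense of (10).*

### 4.2. Decaying correlations

We now allow any background of [1], with any chronology, and assume that the field is mixing. The traceless matrix $B$ either satisfies $B^3=0$ or has a simple real eigenvalue $\lambda$. By Theorem 1 and case (a) of section 3.2, almost surely $u$ is planar, or else $B=0$ and $u$ is filamentary. Planarity is invariant under translation, so it has probability $0$ or $1$. We show that a planar mixing field is constant.

Put $\lambda=0$ if $B^3=0$. The vectors $n$ with $n^tB=\lambda n^t$ and $n\cdot u$ constant form a non-zero subspace. This subspace depends measurably on $u$ and is invariant under translation, so it is deterministic. Fix $n\neq0$ in it, and let $E=n^\perp$.

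The map $q\mapsto U(q)-U(0)$ sends $E$ into $E$. By (4), its Jacobian has the same eigenvalues as $B|_E$. There are three cases.

- *Distinct real eigenvalues.* Then $B$ has three simple real eigenvalues. Case (a) applies to each of them, and the left eigenvectors form a basis. Hence $u$ is constant.
- *A double eigenvalue $\beta$.* By Campbell's theorem, $U-\beta q$ is invariant on $E$ along some direction $d\in E$. Since $u=o(|q|)$, we get $Bd=\beta d$. Hence $u$ itself is invariant along $d$ on $E$.
- *Eigenvalues $\beta\pm i\beta'$ with $\beta'\ne0$.* On $E$, the field $U-U(0)-\beta q$ is divergence-free and has Jacobian determinant $\beta'^2$. Its stream function is $C^2$ with Hessian determinant $\beta'^2$, so it is quadratic by Jörgens' theorem. Thus $u$ is affine on $E$. Being sublinear, it is constant on $E$.

In every case, the subspace $\{d\in E:\ \partial_du=0\text{ on }E\}$ is non-zero. It is measurable and invariant under translations along $E$, so it is deterministic. For a fixed $d\ne0$ in it, $u(sd)=u(0)$ for all $s$. Ergodicity along $\mathbb Rd$ makes $u(0)$ a deterministic vector. By statistical homogeneity and continuity, $u$ equals this vector everywhere. We have proved:

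**Theorem 2.** *Let $B$ be any traceless matrix, and let $u$ be a statistically homogeneous, mixing, almost surely admissible field. Then either $u$ is a constant vector, or $B=0$ and $u$ is almost surely filamentary.*

The mixing hypothesis cannot be omitted. For any $B$ and any real left eigenvector $n$, a periodic $C^1$ field that depends only on $n\cdot q$ and is orthogonal to $n$ is admissible.

### 4.3. A bounded flow of neither kind

We now show that Theorem 1 fails if statistical homogeneity is replaced by bounds on $u$ and $Du$. We look for a field whose level curves are plane conics, a structure that also underlies [6]. Its values will fill a piece of hyperbolic paraboloid, which is shown in [6] to be impossible for polynomial fields.

For $|\xi|,|\eta|<\pi/2$ and $\zeta>0$, put $s=\tfrac14\sec\xi\sec\eta$ and $\omega=s/\zeta$. Define $q=(x,y,z)$ by

$$
x=\zeta-\tan\eta,\qquad y=\omega+\tan\xi,\qquad z=\eta x+\xi y+\ln\frac{\cos\xi}{\cos\eta}. \tag{11}
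$$

We first prove that $(\xi,\eta,\zeta)\mapsto q$ is a diffeomorphism onto $\mathbb R^3$. Let

$$p_1=\zeta\sec\xi,\qquad p_2=\omega\sec\eta,\qquad R^2=p_1^2+p_2^2 .$$

Since $p_1p_2=4s^2$, we have $s\le R/\sqrt8$. Differentiating the relation $\zeta\omega=s$ and the last equation of (11) gives

$$
\vartheta_1:=\omega\,dx+\zeta\,dy=E_1\,d\xi-E_2\,d\eta,\qquad
\vartheta_2:=dz-\eta\,dx-\xi\,dy=\omega\,d\xi+\zeta\,d\eta, \tag{12}
$$

where $E_1=(p_1+s\sin\xi)\sec\xi$ and $E_2=(p_2-s\sin\eta)\sec\eta$. The determinant of this system satisfies

$$J=\zeta E_1+\omega E_2\ \ge\ R^2-s(p_1+p_2)\ \ge\ R^2/2 .$$

Solving (12), we obtain

$$
J\,d\xi=\zeta\vartheta_1+E_2\vartheta_2,\qquad J\,d\eta=E_1\vartheta_2-\omega\vartheta_1. \tag{13}
$$

If $dq=0$, then $d\xi=d\eta=0$ by (13), and $d\zeta=0$ by (11). The map is therefore a local diffeomorphism.

Moreover, $|\vartheta_1|\le R|dq|$ and $|\vartheta_2|\le3|dq|$. Both $|E_2|\sec\xi$ and $|E_1|\sec\eta$ are at most $8sR\le3R^2$. Hence (13) gives

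$$
\sec\xi\,|d\xi|\le20\,|dq|,\qquad \sec\eta\,|d\eta|\le20\,|dq|. \tag{14}
$$

Consider a curve whose image in $q$-space has finite length. The integral of the secant diverges at $\pm\pi/2$, so (14) keeps $\xi$ and $\eta$ in a compact subinterval. By (11), $\zeta$ and $\omega$ stay bounded. Since $\zeta\omega\ge1/4$, $\zeta$ also stays away from $0$.

The pulled-back Euclidean metric is thus complete, so the map is a covering of $\mathbb R^3$. As $\mathbb R^3$ is simply connected, the map is an analytic diffeomorphism. We may therefore define, on all of $\mathbb R^3$,

$$
u(q)=(\xi,\ \eta,\ \xi\eta). \tag{15}
$$

This field is bounded, and $Du$ is bounded by (14). The definitions in (12) give

$$\vartheta_2\circ Du=0,\qquad \vartheta_1\circ Du=\omega\,d\xi+\zeta\,d\eta=\vartheta_2 .$$

Both forms therefore vanish on the range of $(Du)^2$. By (13), so do $d\xi$ and $d\eta$. Hence $(Du)^3=0$.

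Finally, the values of $u$ fill an open piece of a hyperbolic paraboloid. They lie neither in a plane nor in countably many lines. We have proved:

**Theorem 3.** *The field (15) is real-analytic, bounded and has bounded gradient. It is admissible for $B=0$, and it is neither planar nor filamentary. The same holds for its non-zero multiples, which can be arbitrarily small in $C^1$ norm.*

### 4.4. Discussion

By (6), the velocity relative to the isotropic Hubble flow is $H_\circ U(q)/a$. A filamentary flow with $c=0$ keeps its comoving pattern, while its speed decays as $1/a$. A filament with a flat velocity profile in its core is then a bulk flow of bounded amplitude that needs no attractor.

A symmetric nilpotent matrix is zero. All flows of the FL class are therefore rotational wherever they are distorted, as found in [1] for linear flows.

The analysis is Newtonian and concerns classical solutions. For $B^3\ne0$, Theorem 2 treats mixing fields only, and we do not classify the others. For $B=0$, it gives a necessary form for mixing fields, and we do not address their existence here.

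## 5. Conclusion

Homogeneity of the density, together with the asymptotic condition (2), already implies the radial acceleration assumed in [1], up to a uniform term. It leaves only the spectral condition (4) on the peculiar velocity.

For the FL chronology, we have found all statistically homogeneous solutions of that condition. Over a distorted background, the planar kinematics of [1] survives at any amplitude, in the non-linear form (9). Over the isotropic background there is exactly one further possibility, a system of disjoint straight filaments. For any chronology, a distorted background admits no non-constant mixing peculiar velocity unless the density also fluctuates. Theorem 3 shows that this rigidity comes from statistical homogeneity, and that bounds on the velocity and its gradient would not suffice.
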